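\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, left=3cm, right=3cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
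\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title[Alexander--Hirschowitz for deep networks]{An asymptotic Alexander--Hirschowitz theorem for deep polynomial neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension of the neurovariety of a deep polynomial neural network with monomial activation. Fix any input dimension and activation degree, both at least two, and any output dimension. Let $L$ be the depth and $N$ the dimension of the ambient space. We prove that networks with hidden layers of width $w$ undergo a sharp transition at $w^*=\sqrt{2N/L}$. For large $L$, the dimension is given exactly by an explicit parameter count if $w\le(1-\eps)w^*$, and the network is filling if $w\ge(1+\eps)w^*$. The filling criterion extends to all architectures with hidden widths of comparable size. We also decide which deep networks of constant width are finitely identifiable, and show that minimal filling architectures can have linearly many peaks.
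\end{abstract}

\maketitle

\section{Introduction}

The functions computed by a neural network with activation $z\mapsto z^r$ form a dense subset of an algebraic variety, the neurovariety. Kileel, Trager and Bruna \cite{KTB} proposed its dimension as a measure of expressive power and asked two questions. What is this dimension? How wide must the layers be for the neurovariety to fill its ambient space? For one hidden layer and one output, the Alexander--Hirschowitz Theorem \cite{AH} answers both: apart from a short list of exceptions, the dimension equals the number of parameters until the ambient space is full. Kubjas, Li and Wiesmann \cite[\S 5]{KLW} took this theorem as the model for a series of conjectures on deep networks.

Those conjectures have since been settled. Finkel, Rodriguez, Wu and Yahl \cite{FRWY} proved that the dimension is the expected one when $r$ exceeds a quadratic function of the widths. Usevich, Borsoi, D\'erand and Clausel \cite{UBDC} reduced this to a linear function and treated non-increasing widths. Massarenti and Mella \cite{MM} gave a geometric proof of the linear bound and obtained global identifiability for several outputs. Dao and Rodriguez \cite{DR} found by computation minimal filling architectures that are not unimodal.

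The two original questions remain far from answered. The dimension formulas just cited concern identifiable networks. If the input dimension and $r$ are fixed, an identifiable network of constant width has bounded width, whereas the ambient dimension $N$ grows exponentially with the depth $L$. At the other end, the general bound for filling \cite[Theorem 10]{KTB} comes from iterating a theorem of Fr\"oberg, Ottaviani and Shapiro \cite{FOS}. At constant width this method requires a width of order at least $\sqrt N$, hence of order $LN$ parameters. In this paper we close the gap between the two regimes, up to a factor $1+o(1)$ in the width.

In \S\ref{sec:background}, we fix notation and correct the usual parameter count for redundancies in the first layers. In \S\ref{sec:products}, we prove independence statements for products of powers of linear forms. In \S\ref{sec:dimension}, we apply them to tangent spaces of neurovarieties and obtain the exact dimension. In \S\ref{sec:filling}, we construct filling architectures.

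\textbf{Main contributions.} Fix $d_0\ge2$, $r\ge2$, $m\ge1$ and $\eps>0$. Let $\bd=(d_0,w,\dots,w,m)$ have $L-1$ hidden layers, and put $s(e)=\binom{e+d_0-1}{d_0-1}$ and $N=m\,s(r^{L-1})$. Our main result, Theorem~\ref{thm:main}, states that for all large $L$,
\[
\dim\V_{\bd,r}=
\begin{cases}
\displaystyle w\Big(d_0+m-1+\sum_{i=1}^{L-2}\min\{w-1,\,s(r^i)-s(r^{i-1})\}\Big), & w\le(1-\eps)w^*,\\[3mm]
N, & w\ge(1+\eps)w^*,
\end{cases}
\]
where $w^*=\sqrt{2N/L}$. The only exception is $(r,m)=(2,1)$, where $\binom w2$ must be subtracted in the first line. This is the exception for quadrics in the classical theorem. Theorem~\ref{thm:uniform} proves the first line in a somewhat smaller range of widths, uniformly in $r$, $m$ and $L\ge3$. It yields the exact criterion for identifiability in Corollary~\ref{cor:ident}. Theorem~\ref{thm:filling} locates the filling threshold, and the dimension up to $o(N)$, whenever the hidden widths are within a bounded factor of each other. Corollary~\ref{cor:peaks} shows that the unimodality conjecture \cite[Conjecture 12]{KTB} fails for every choice of $d_0$, $r$ and $m$ as above, with about $L/4$ peaks.

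Several ingredients have older sources. Linear forms with roots of unity as coefficients were used in \cite{FOS}. Distributing monomials among groups of points by a torus degeneration is the method of \cite{Dra,Dum}. We pass from approximate to exact independence by showing that one relation would force many. This is familiar for secant varieties \cite{Adl}, and our version for graphs is a weak saturation argument in the style of \cite{Kal}. The construction in \S\ref{sec:filling} combines the baby steps and giant steps of \cite{PS} with the simulation of linear neurons by nonlinear ones, as in \cite{KL}.

\section{Background}\label{sec:background}

\begin{definition}
A \emph{polynomial neural network} with widths $\bd=(d_0,\dots,d_L)$ and activation degree $r$ is a map
\[
W_L\circ\rho_r\circ W_{L-1}\circ\dots\circ\rho_r\circ W_1,\qquad W_i\in\R^{d_i\times d_{i-1}},
\]
where $\rho_r$ raises each coordinate to the $r$-th power. The \emph{neurovariety} $\V_{\bd,r}$ is the Zariski closure of the set of these maps in the space of $d_L$-tuples of forms of degree $r^{L-1}$. The architecture is \emph{filling} if $\V_{\bd,r}$ is this whole space.
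\end{definition}

The forms produced by $W_i$ are the \emph{pre-activations} of layer $i$. They have degree $r^{i-1}$, and their $r$-th powers are the \emph{activations} of layer $i$. The dimension of $\V_{\bd,r}$ is the maximal rank of the differential of the map from weights to outputs. This rank is the same over $\R$ and $\C$, so from now on we work over $\C$. Widening a hidden layer can only enlarge $\V_{\bd,r}$.

Throughout, $r\ge2$, $d_0=\nu+1\ge2$ and $d_L=m$. We write $S_e$ for the space of forms of degree $e$ in $x_0,\dots,x_\nu$, and
\[
s(e)=\dim S_e=\binom{e+\nu}{\nu},\qquad D=r^{L-1},\qquad N=m\,s(D).
\]
If all hidden widths equal $w$, we denote the neurovariety by $\V(L,w,m)$.

Rescaling a hidden neuron can be compensated in the next layer. Hence
\begin{equation}\label{eq:naive}
\dim\V(L,w,m)\le w(\nu+m)+(L-2)w(w-1).
\end{equation}
Equality holds if and only if the architecture is \emph{finitely identifiable}, i.e., a general output determines the weights up to rescaling and finitely many choices \cite[Proposition 10]{UBDC}. For large $w$ this bound cannot be attained, because the first layers compute forms of small degree. The following number takes this into account.

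\begin{definition}
Let $\delta=1$ if $(r,m)=(2,1)$ and $\delta=0$ otherwise. The \emph{corrected parameter count} is
\[
P(L,w,m)=w\Big(\nu+m+\sum_{i=1}^{L-2}\min\{w-1,\,s(r^i)-s(r^{i-1})\}\Big)-\delta\binom w2 .
\]
\end{definition}

\begin{lemma}\label{lem:upper}
For $0\le l\le L-3$, we have
\begin{equation}\label{eq:upper}
\dim\V(L,w,m)\le w\big(s(r^l)+m-1\big)+(L-2-l)w(w-1)-\delta\binom w2 .
\end{equation}
There is $c_0=c_0(\nu)>0$ such that $\dim\V(L,w,m)\le P(L,w,m)$ whenever $L\ge3$ and $w^2\le c_0\,s(D)$.
\end{lemma}

\begin{proof}
The output is determined by the $w$ pre-activations of layer $l+1$, which lie in $S_{r^l}$, and by $W_{l+2},\dots,W_L$. Rescaling removes one parameter from each of these pre-activations and from each row of $W_{l+2},\dots,W_{L-1}$. If $\delta=1$, the $w^2$ parameters left in $W_{L-1}$ and $W_L$ enter only through a quadratic form in $w$ variables, which saves another $\binom w2$. This proves \eqref{eq:upper}.

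The differences $s(r^i)-s(r^{i-1})$ increase with $i$. The one for $i=L-2$ is at least $s(D/r)/3$. Since $D/r\ge\sqrt D$, it is at least $w$ if $c_0$ is small. Let $l\le L-3$ be the number of differences smaller than $w-1$. Then the right side of \eqref{eq:upper} equals $P(L,w,m)$.
\end{proof}

\begin{example}
For $\bd=(2,5,\dots,5,2)$, $r=2$ and $L\ge4$, the bound \eqref{eq:naive} is $20L-25$, whereas $P(L,5,2)=20L-50$.
\end{example}

\section{Products of Powers of Linear Forms}\label{sec:products}

In this section, $D$ is any power of $r$. We write exponent vectors as $\alpha=(\alpha_0,\alpha_1,\alpha')$ with $\alpha'=(\alpha_2,\dots,\alpha_\nu)$, and call $\alpha_1$ the \emph{height} of $x^\alpha$. If $\nu=1$, then $\alpha'$ is empty and all $(\nu-1)$-st powers below equal one.

A finite family of subspaces and nonzero vectors is \emph{independent} if the sum of the subspaces and of the lines spanned by the vectors is direct. It is independent \emph{on} a set $Q$ of monomials if, in addition, this sum projects injectively to the span of $Q$ along the other monomials. Our families depend algebraically on a point of an irreducible variety, and their members have constant dimension. Independence is then a Zariski open condition. To prove it for general parameters, it suffices to prove it for one choice of parameters, or for a limit of the members in their Grassmannians.

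\subsection{Interpolation at roots of unity}

We use the following classical fact about Pascal's triangle.

\begin{theorem}[\cite{Ton}, see also \cite{GV}]\label{thm:pascal}
Let $0\le a_1<\dots<a_p$ and $0\le b_1<\dots<b_p$ be integers with $b_i\le a_i$ for all $i$. Then $\det\big(\binom{a_i}{b_j}\big)_{i,j}>0$.
\end{theorem}

Let $\mu_q$ be the group of $q$-th roots of unity. For $\zeta\in G=\mu_{q_1}\times\dots\times\mu_{q_\nu}$, put $\ell_\zeta=x_0+\zeta_1x_1+\dots+\zeta_\nu x_\nu$. For $\beta=(\beta_1,\beta')\in\N^\nu$, put $x^\beta=x_1^{\beta_1}\cdots x_\nu^{\beta_\nu}$ and $\binom\alpha\beta=\prod_{i\ge1}\binom{\alpha_i}{\beta_i}$.

\begin{lemma}\label{lem:fourier}
Let $\Lambda\subseteq\{\beta\in\N^\nu:|\beta|\le D\}$ and $f=\sum_{\zeta\in G,\,\beta\in\Lambda}c_{\zeta,\beta}\,\ell_\zeta^{D-|\beta|}x^\beta$, where not all $c_{\zeta,\beta}$ vanish. Then there are numbers $c_\beta$, not all zero, and a residue class of $(\alpha_1,\dots,\alpha_\nu)$ modulo $(q_1,\dots,q_\nu)$ on which the coefficient of $x^\alpha$ in $f$ equals $\frac1{\alpha!}\sum_{\beta\in\Lambda}c_\beta\binom\alpha\beta$.
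\end{lemma}

\begin{proof}
The coefficient of $x^\alpha$ in $\ell_\zeta^{D-|\beta|}x^\beta$ is $\frac{(D-|\beta|)!\,\beta!}{\alpha!}\binom\alpha\beta\prod_{i\ge1}\zeta_i^{\alpha_i-\beta_i}$. The claim follows because the Fourier transform on $G$ is injective.
\end{proof}

For integers $0\le2t\le T<b$, define
\[
Z_b=Z_b(t,T)=\big\langle x^\gamma\in S_b\ :\ \gamma_0\le t,\ \gamma_0+|\gamma'|\le T\big\rangle .
\]
Its dimension $z(t,T)$ does not depend on $b$. Its elements are divisible by $x_1^{b-T}$.

\begin{lemma}\label{lem:slab}
Let $t_0\le T$ be a power of $r$, and let $\B$ be a set of $h$ powers of $r$ larger than $T$. Let $I$ be an interval of integers with $\min I\ge\max(\B\cup\{T\})$, and let $0\le n\le D-\max I$. Suppose that
\begin{equation}\label{eq:capacity}
\sigma\le\Big\lfloor\frac{|I|}{T+1+h(t+1)}\Big\rfloor\,\Big\lfloor\frac{n}{T+\nu}\Big\rfloor^{\nu-1}.
\end{equation}
Then for general linear forms $\ell_1,\dots,\ell_\sigma$, the spaces
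\begin{equation}\label{eq:spaces}
\ell_j^{D-t_0}S_{t_0}\quad\text{and}\quad\ell_j^{D-b}Z_b\qquad(j\le\sigma,\ b\in\B)
\end{equation}
are independent on $Q=\{x^\alpha:\alpha_1\in I,\ |\alpha'|\le n\}$.
\end{lemma}

\begin{proof}
Write the right side of \eqref{eq:capacity} as $q_1q^{\nu-1}$. It suffices to treat the forms $\ell_\zeta$ with $\zeta\in\mu_{q_1}\times\mu_q^{\nu-1}$. The substitution $x_0\mapsto\ell_\zeta$ preserves $S_{t_0}$ and $Z_b$. Thus $\ell_\zeta^{D-t_0}S_{t_0}$ has the basis $\ell_\zeta^{D-|\beta|}x^\beta$ with $|\beta|\le t_0$. Likewise, $\ell_\zeta^{D-b}Z_b$ has such a basis, with $\beta=(\gamma_1,\gamma')$ for $x^\gamma\in Z_b$. In the second case $b/2<b-t\le|\beta|\le b$, so no $\beta$ occurs twice. Let $\Lambda$ be the set of all these $\beta$. Each of them satisfies $|\beta'|\le T$ and $\beta_1\le\min I$, and at most $T+1+h(t+1)$ of them share the same $\beta'$.

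Suppose that a nontrivial combination has no monomial in $Q$. By Lemma~\ref{lem:fourier}, a nontrivial sum $\sum_{\beta\in\Lambda}c_\beta\binom\alpha\beta$ vanishes on the part of $Q$ in some residue class. This part is a product set. Its second factor contains a translate of $\{qy:y\in\N^{\nu-1},\,|y|\le T\}$, on which no nonzero polynomial of degree at most $T$ vanishes. Hence, for each $\beta'$, the sum $\sum_{\beta_1}c_\beta\binom{\alpha_1}{\beta_1}$ vanishes on the first factor, which consists of at least $T+1+h(t+1)$ points of $I$. By Theorem~\ref{thm:pascal}, all $c_\beta$ are zero, a contradiction.
\end{proof}

The next lemma shows that the spaces $\ell_\zeta^{D-e}S_e$ leave room for any sufficiently sparse set of monomials, even when they occupy most of $S_D$.

\begin{lemma}\label{lem:sparse}
Let $q,e,a$ be positive integers with $q(e+a+\nu)\le D$. Let $H\subseteq S_D$ be a sum of at most $p$ spaces of the form $x^\gamma S_{n'}$ with $n'\le n$. If $p\,s(\lfloor n/q\rfloor)<s(a)$, then $H$ and the spaces $\ell_\zeta^{D-e}S_e$, $\zeta\in\mu_q^\nu$, are independent.
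\end{lemma}

\begin{proof}
Let $f=\sum_\zeta\ell_\zeta^{D-e}f_\zeta$, where not all $f_\zeta\in S_e$ vanish. By Lemma~\ref{lem:fourier}, on some residue class the coefficients of $f$ are $g(\alpha_1,\dots,\alpha_\nu)/\alpha!$ for a nonzero polynomial $g$ of degree at most $e$. The exponents in this class contain a translate $\Delta$ of $\{qy:y\in\N^\nu,\,|y|\le e+a\}$. Polynomials of degree at most $e+a$ are determined by their values on $\Delta$. The multiples of $g$ among them form a space of dimension $s(a)$, so $g$ is nonzero at $s(a)$ or more points of $\Delta$. But $H$ contains at most $p\,s(\lfloor n/q\rfloor)$ monomials from each class. Hence $f\notin H$.
\end{proof}

\subsection{Two sets of linear forms}

For $u\ge1$, let $T(u)$ be the least positive integer $T$ with $s(T)\ge2u$. Since $s(T)\le(\nu+1)s(T-1)$, we have
\begin{equation}\label{eq:Tu}
s(T(u))<2(\nu+1)u\qquad\text{and}\qquad T(u)=O_\nu(u^{1/\nu}).
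\end{equation}

\begin{proposition}\label{prop:bipartite}
There is $c_1=c_1(\nu)>0$ with the following property. Let $\B$ be a set of $h$ powers of $r$ in the interval $(\max\{T(u),T(v)\},D/2]$, and let $t_0\le\min\{T(u),T(v)\}$ be a power of $r$. Suppose that
\[
(h+1)uv\le c_1D^\nu\qquad\text{and}\qquad(h+1)\max\{u,v\}^{1/\nu}\le c_1D .
\]
Then for general linear forms $\ell_1,\dots,\ell_u,\lambda_1,\dots,\lambda_v$, the following family is independent:
\[
\ell_i^{D-t_0}S_{t_0},\qquad\lambda_j^{D-t_0}S_{t_0},\qquad\ell_i^{D-b}\lambda_j^{\,b}\qquad\big(i\le u,\ j\le v,\ b\in\B\cup(D-\B)\big).
\]
\end{proposition}

\begin{proof}
Give $x^\alpha$ the weight $\omega(\alpha)=2\alpha_0+|\alpha'|$, and let $\phi_\tau$ be the substitution with $\phi_\tau(x^\alpha)=\tau^{\omega(\alpha)}x^\alpha$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $Q$ be the set of monomials of a given degree whose weight is at most some bound. If $F_\tau\to F_0$ as $\tau\to0$ and the subspace $F_0$ is independent on $Q$, then every limit of $\phi_\tau F_\tau$ lies in the span of $Q$.
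\end{itemize}
Indeed, for nonzero elements of $F_\tau$, the ratio between the norms of the parts outside and inside $Q$ is bounded, and $\phi_\tau$ multiplies this ratio by at most $|\tau|$.

We replace each $\lambda_j$ by $\phi_\tau\lambda_j$ and prove independence for small $\tau\ne0$. Let $T=T(v)$ and $b\in\B$. There are at least $s(T)/2\ge v$ monomials of degree $b$ and weight at most $T$, and they lie in $Z_b(\lfloor T/2\rfloor,T)$. Powers of linear forms span $S_b$, so the general powers $\lambda_j^b$ are independent on these monomials. By $(*)$, the limit of $\phi_\tau\langle\lambda_1^b,\dots,\lambda_v^b\rangle$ lies in $Z_b(\lfloor T/2\rfloor,T)$.

Let $F_\tau$ be the span of the spaces $\ell_i^{D-t_0}S_{t_0}$ and the forms $\ell_i^{D-b}(\phi_\tau\lambda_j)^b$ with $b\in\B$. Apply Lemma~\ref{lem:slab} with $\sigma=u$ and
\[
Q_1=\{x^\alpha:\ D/2\le\alpha_1\le D/2+D/20,\ |\alpha'|\le D/20\}.
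\]
By \eqref{eq:Tu}, condition \eqref{eq:capacity} holds if $c_1$ is small. Hence the members spanning $F_\tau$ are independent for small $\tau$, and $F_\tau$ tends to a space $F_0$ that is independent on $Q_1$.

The remaining members of the family are the images under $\phi_\tau$ of $\lambda_j^{D-t_0}S_{t_0}$ and of $\lambda_j^{D-b}(\phi_\tau^{-1}\ell_i)^b$ with $b\in\B\setminus\{D/2\}$. Let $G_\tau$ be the span of these preimages. Here $b\le D/3$, since $D/b$ is an integer. Up to a scalar, $\phi_\tau^{-1}$ is $\phi_\tau$ with $x_0$ and $x_1$ exchanged. So, by the same argument, the members spanning $G_\tau$ are independent, and $G_\tau$ tends to a space that is independent on
\[
Q_2=\{x^\alpha:\ D/3\le\alpha_0\le D/3+D/20,\ |\alpha'|\le D/20\}.
\]
The weights on $Q_2$ are smaller than $5D/6$, and those on $Q_1$ are larger. By $(*)$, no limit of $\phi_\tau G_\tau$ involves a monomial of $Q_1$. Such a limit meets $F_0$ trivially, so $F_\tau\cap\phi_\tau G_\tau=0$ for small $\tau$.
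\end{proof}

We will need products indexed by all pairs from a single set of linear forms. The next lemma reduces this situation to the one above, by making many copies of two of the forms.

\begin{lemma}\label{lem:copies}
Let $B$ be a subspace of a finite-dimensional vector space. Let $E(x)$ and $E'(y)$ be subspaces spanned by vectors that are polynomial in parameters $x$ and $y$, and let $f_1(x,y),\dots,f_p(x,y)$ be further such vectors. For general $x^{(1)},\dots,x^{(u)},y^{(1)},\dots,y^{(v)}$, put
\[
H=B+\sum_iE(x^{(i)})+\sum_jE'(y^{(j)}).
\]
Suppose that the $puv$ vectors $f_l(x^{(i)},y^{(j)})$ are independent modulo a subspace $H_0$ with $\dim(H+H_0)/H_0<uv$. Then for general $(x,y)$, the vectors $f_l(x,y)$ are independent modulo $B+E(x)+E'(y)$.
\end{lemma}

\begin{proof}
Otherwise each pair $(i,j)$ contributes at most $p-1$ dimensions modulo $H$. Modulo $H_0$, the $puv$ vectors would then span fewer than $(p-1)uv+uv$ dimensions.
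\end{proof}

\section{Dimension}\label{sec:dimension}

The following is our main result.

\begin{theorem}\label{thm:main}
Fix $d_0\ge2$, $r\ge2$, $m\ge1$ and $0<\eps<1$. For all sufficiently large $L$,
\[
\dim\V(L,w,m)=
\begin{cases}
P(L,w,m)&\text{if }\ w\le(1-\eps)\sqrt{2N/L},\\
N&\text{if }\ w\ge(1+\eps)\sqrt{2N/L}.
\end{cases}
\]
\end{theorem}

\begin{remark}
Near the threshold, the minimum in the definition of $P$ equals $w-1$ for about half of the indices, and $P\sim Lw^2/2$. Thus $\sqrt{2N/L}$ is the width at which $P$ reaches $N$. The count \eqref{eq:naive} would predict $\sqrt{N/L}$.
\end{remark}

At the cost of a factor of order $L$ in the width, the formula holds uniformly in the activation degree and at every depth.

\begin{theorem}\label{thm:uniform}
There is $c=c(d_0)>0$ such that $\dim\V(L,w,m)=P(L,w,m)$ for all $r\ge2$, $m\ge1$, $L\ge3$ and $w\ge1$ with $L^3w^2\le c\,s(D)$.
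\end{theorem}

\begin{corollary}\label{cor:ident}
There is $L_1=L_1(d_0)$ such that for all $L\ge L_1$, $r\ge2$, $m\ge1$ and $w\ge2$, the architecture $(d_0,w,\dots,w,m)$ is finitely identifiable if and only if
\[
w\le\binom{d_0+r-1}{r}-d_0+1\qquad\text{and}\qquad(r,m)\ne(2,1).
\]
\end{corollary}

\begin{proof}
If one of the conditions fails, then \eqref{eq:upper} with $l=1$ or $l=0$, respectively, is smaller than \eqref{eq:naive}. If both hold, then $P(L,w,m)$ equals \eqref{eq:naive}. Moreover, $L^3w^2/s(D)=O_\nu(L^3r^{-\nu(L-3)})$, so Theorem~\ref{thm:uniform} applies for large $L$.
\end{proof}

We prove Theorem~\ref{thm:uniform} in \S\ref{sec:tangent}. The first case of Theorem~\ref{thm:main} is proved for networks with many outputs in \S\ref{sec:many}, and in general in \S\ref{sec:last}. The second case is part of Theorem~\ref{thm:filling}. By Lemma~\ref{lem:upper}, only lower bounds on the dimension are needed.

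\subsection{The tangent space at a sum of powers}\label{sec:tangent}

Let $t_0\le D/r$ be a power of $r$, with $t_0<D/2$. Let $\B$ be the set of powers of $r$ in $(t_0,D/r]$. Attach a nonzero linear form $\ell_j$ and a nonzero vector $\ba_j\in\C^m$ to each \emph{vertex} $j\in\{1,\dots,w\}$. Let $\CC_w$ be the family in $S_D\otimes\C^m$ that consists of the \emph{vertex spaces}
\[
\ell_j^{D-t_0}S_{t_0}\otimes\ba_j+\ell_j^D\otimes\C^m
\]
and the \emph{edges}
\[
\ell_j^{D-b}\ell_{j'}^{\,b}\otimes\ba_j\qquad(j\ne j',\ b\in\B).
\]
If $\delta=1$, the two edges with $b=D/2$ on a pair $\{j,j'\}$ are proportional, and we keep only one of them.

\begin{lemma}\label{lem:tangent}
If $\CC_w$ is independent for general $\ell_j$ and $\ba_j$, then $\dim\V(L,w,m)\ge P(L,w,m)$.
\end{lemma}

\begin{proof}
Let $W_1$ have rows $\ell_j$, let $W_2,\dots,W_{L-1}$ be identity matrices, and let $W_L$ have columns $\ba_j$. The output is $\sum_j\ell_j^D\otimes\ba_j$. Varying row $j$ of $W_1$ and column $j$ of $W_L$ gives the tangent vectors $\ell_j^{D-1}S_1\otimes\ba_j+\ell_j^D\otimes\C^m$, a space of dimension $\nu+m$. For $1\le i\le L-2$ and $b=r^i$, varying the entry $(j,j')$ of $W_{i+1}$ gives $\ell_j^{D-b}\ell_{j'}^b\otimes\ba_j$.

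For $b\le t_0$, these vectors lie in the vertex space of $j$. The $w-1$ general powers $\ell_{j'}^b$ span a subspace of dimension $\min\{w-1,s(b)-s(b/r)\}$ in $S_b/\ell_j^{b-b/r}S_{b/r}$. So each such $b$ adds at least this many dimensions to those obtained from smaller exponents. For $b>t_0$, the tangent vectors are the edges of $\CC_w$. Summing over $j$ and $b$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $u=v=(2\nu+2+5L)w$ and $T=T(u)$. Let $t_0$ be the largest power of $r$ not exceeding $T$. We have $|\B|+1\le L\le2\sqrt D$ and $Lu^2=O_\nu(cD^\nu)$. For small $c$, it follows that $T<D/2$ and that Proposition~\ref{prop:bipartite} applies.

Consider first the family in $S_D$ that consists of the spaces $\ell_j^{D-t_0}S_{t_0}$ and, for $j<j'$, the forms $\ell_j^{D-b}\ell_{j'}^b$ with $b\in\B\cup(D-\B)$. We again call these vertex spaces and edges. The vertex spaces are independent by Proposition~\ref{prop:bipartite}. It remains to show that the edges on a pair $\{j,j'\}$ are independent modulo all other members.

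Apply Lemma~\ref{lem:copies} with $x=\ell_j$ and $y=\ell_{j'}$. The space $B$ is spanned by the members that involve neither vertex, and $E(x)$ and $E'(y)$ by those that involve only $j$ and only $j'$, respectively. Let $H_0$ be the sum of the vertex spaces of the $2u$ copies. By Proposition~\ref{prop:bipartite}, the edges between copies of $j$ and copies of $j'$ are independent modulo $H_0$. Each pair carries at most $2L$ edges, so by \eqref{eq:Tu},
\[
\dim(H+H_0)/H_0\le w\,s(T)+Lw^2+2u\cdot2Lw<(2\nu+2+5L)wu=uv .
\]
Hence the family in $S_D$ is independent.

Every member of $\CC_w$ lies in the tensor product of one of its members with $\C^m$. Two members of $\CC_w$ share the same one only if $m\ge2$ and they are the edges with $b=D/2$ on a pair $\{j,j'\}$. In that case, the general vectors $\ba_j$ and $\ba_{j'}$ are independent. Thus $\CC_w$ is independent, and Lemma~\ref{lem:tangent} applies.
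\end{proof}

\subsection{Networks with many outputs}\label{sec:many}

To reach the sharp threshold, we have to use almost all of the ambient space. This is easier when there are many outputs, because the two ends of most edges can then be assigned to different output coordinates.

\begin{proposition}\label{prop:many}
Fix $\nu$, $r$, $0<\eps<1$ and $A>0$. If $L$ is large, $L^{3/2}\le m\le L^A$ and
\[
L^{-A}s(D)\le w^2\le(1-\eps)\frac{2m\,s(D)}{L},
\]
then $\dim\V(L,w,m)\ge P(L,w,m)$.
\end{proposition}

\begin{proof}
Fix a power $K\ge4$ of $r$ that is large in terms of $\nu$ and $\eps$, and let $L\to\infty$. Constants in $O(1/K)$ depend only on $\nu$. Put $\bar w=\lceil(1+1/K)w\rceil$ and $\sigma=\lceil\bar w/m\rceil$. Let $T$ be minimal with $z(t,T)\ge\bar w$, where $t=\lfloor T/K\rfloor$. Let $t_0$ be the largest power of $r$ not exceeding $T$, and let $\B$ be as in \S\ref{sec:tangent}. Then $T=D^{1/2+o(1)}$ and $h=|\B|\sim L/2$. Also $\bar w\sim z(t,T)\ge t(T-t)^{\nu-1}/(\nu-1)!$. Therefore
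\begin{equation}\label{eq:sizes}
T+1+h(t+1)\sim\frac{Lt}2\qquad\text{and}\qquad t\,T^{\nu-1}\le\big(1+O(1/K)\big)(\nu-1)!\,w .
\end{equation}

\emph{Step 1. For $\sigma$ general linear forms, the spaces \eqref{eq:spaces} are independent on the monomials of height less than $D-T$.}

Put $D_i=iD/K$ and $D'=D/K^3$, so that $D'>T$. For $1\le i\le i'\le K-2$, define the intervals of heights
\[
I_{ii}=[D_i+KD',\,D_{i+1}-D'),\qquad I_{ii'}=[D_{i'}+(i-1)D',\,D_{i'}+iD')\quad(i<i').
\]
They are disjoint, they are ordered first by $i'$ and then by $i$, and $I_{ii'}\subseteq[D_{i'},D_{i'+1}-T)$.

Let $\sigma_i$ be the right side of \eqref{eq:capacity} for $I=I_{ii}$ and $n=D-D_{i+1}$. Comparing the sum with an integral and using \eqref{eq:sizes}, we find
\[
\sum_{i=1}^{K-2}\sigma_i\ge\big(1-O(1/K)\big)\frac{2D^\nu}{\nu Lt\,T^{\nu-1}}\ge\big(1-O(1/K)\big)\frac{2s(D)}{Lw}\ge\frac{1-O(1/K)}{1-\eps}\cdot\frac wm\ge\sigma .
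\]
So it suffices to treat a union of sets $J_1,\dots,J_{K-2}$ of general linear forms with $|J_i|=\sigma_i$.

We split the spaces \eqref{eq:spaces} that belong to $J_i$ into blocks. Block $(i,i)$ consists of the spaces with exponent $t_0$ or $b\le D_i$. Every other $b\in\B$ equals $D_{i'}$ for some $i<i'\le K/2$, and the spaces with this exponent form block $(i,i')$. By Lemma~\ref{lem:slab}, block $(i,i')$ is independent on the heights in $I_{ii'}$. For $i'=i$, this is the definition of $\sigma_i$. For $i'>i$, apply the lemma with a single exponent and $n=D/K$. The bound \eqref{eq:capacity} is then of order $(D/T)^\nu$, while $\sigma_i$ is of order $(D/T)^\nu/L$.

Let $\HH_i$ be the union of the intervals whose first index is at least $i$, so that $\HH_{K-1}=\emptyset$. We show by descending induction on $i$ that the spaces of $J_i\cup\dots\cup J_{K-2}$ are independent on the heights in $\HH_i$.

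Take $f=\sum_{i'\ge i}f_{i'}$ with $f_{i'}$ in the span of block $(i,i')$, not all zero, and let $i'$ be minimal with $f_{i'}\ne0$. For $i''>i$, the elements of block $(i,i'')$ involve only heights at least $D_{i''}-T$. Hence $f$ has no term in the intervals of $\HH_i$ below $I_{ii'}$. On $I_{ii'}$ it agrees with $f_{i'}$, which is nonzero there. Thus the spaces of $J_i$ are independent on $\HH_i$. Moreover, if $F$ denotes the projection of their sum to these heights, then the lowest height of each nonzero element of $F$ lies in $\HH_i\setminus\HH_{i+1}$.

Now apply the substitution $x_1\mapsto\tau x_1$ to the forms in $J_i$. It preserves $S_{t_0}$ and every $Z_b$, so it replaces $F$ by its image under the substitution. As $\tau\to0$, this image tends to the span of the lowest-height parts of the elements of $F$. That span involves no height in $\HH_{i+1}$. By induction, it is independent of the projections of the spaces of $J_{i+1}\cup\dots\cup J_{K-2}$. This completes the induction.

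\emph{Step 2. For general parameters, $\CC_{\bar w}$ becomes independent after deleting $o(w^2)$ edges.}

Divide the $\bar w$ vertices into $m$ groups of size at most $\sigma$, and delete the edges inside the groups. Their number is at most $L\bar w\sigma=O(w^2/\sqrt L)$. Specialize $\ba_j$ to the $c$-th coordinate vector for $j$ in group $c$. The remaining family then splits according to the coordinates of $\C^m$, and we may treat each coordinate separately. In coordinate $c$ it consists of
\[
\ell_j^{D-t_0}S_{t_0},\qquad\ell_j^{D-b}\ell_{j'}^{\,b}\quad(b\in\B),\qquad\ell_{j'}^D,
\]
where $j$ is in group $c$ and $j'$ is not.

Choose the $\ell_{j'}$ to be distinct forms among the $z(t,T)$ forms
\[
\lambda_\gamma=x_1+\tau(\gamma_0x_0+\gamma_2x_2+\dots+\gamma_\nu x_\nu),\qquad\gamma=(\gamma_0,\gamma')\in\N^\nu,\ \gamma_0\le t,\ |\gamma|\le T .
\]
For $b>T$, the forward difference of order $\gamma$ at the origin of the map $\gamma\mapsto\lambda_\gamma^b$ uses only indices from this set. After division by $\tau^{|\gamma|}$, it tends to a nonzero multiple of $x_0^{\gamma_0}x_1^{b-|\gamma|}x_2^{\gamma_2}\cdots x_\nu^{\gamma_\nu}$. So the $\lambda_\gamma^b$ are independent, and their span tends to $Z_b$. It therefore suffices that $Z_D$ and the spaces \eqref{eq:spaces} of group $c$ are independent. This follows from Step 1, since $Z_D$ involves only heights at least $D-T$.

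\emph{Step 3. For general parameters, $\CC_w$ is independent.}

Suppose not. The vertex spaces are independent by Step 2, so the edges on some pair are dependent modulo the other members of $\CC_w$. By symmetry, this holds for every pair in every set of $w$ general vertices. Apply it in $\CC_{\bar w}$ to the sets $\{1,\dots,w-2,j,j'\}$. For each pair $\{j,j'\}\subseteq\{w-1,\dots,\bar w\}$, we obtain a relation that involves an edge on this pair and no edge on any other such pair. These are $\binom{\bar w-w+2}{2}\ge w^2/(2K^2)$ linearly independent relations, contradicting Step 2.

The proposition now follows from Lemma~\ref{lem:tangent}.
\end{proof}

\subsection{The last layers}\label{sec:last}

We now use the last $O(\log L)$ layers to pack many outputs into a single one. The difficulty is that the weights of these layers must remain independent as well.

Fix $\nu$, $r$, $m$ and $0<\eta<1/2$. Let $R=r^k$ be the least power of $r$ with $R\ge L^2$, and put
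\[
e=D/R,\qquad q=\lfloor(1-\eta)R\rfloor,\qquad M=q^\nu .
\]
Let $g_1,\dots,g_w\in S_e$ be the pre-activations of layer $L-k$. Call $M$ of the vertices $1,\dots,w$ \emph{heavy} and the others \emph{light}. Consider the following family in $S_D$.
\begin{itemize}
\item The vertex space of $j$ is $g_j^{R-1}S_e$ if $j$ is heavy, and $\langle g_j^R\rangle$ if $j$ is light.
\item The edges are the forms $g_j^{R-b}g_{j'}^{\,b}$ with $j\ne j'$ and $b\in\{1,r,\dots,R/r\}$, except those with $j$ heavy and $b=1$. If $r=2$, the edge with $b=R/2$ is listed once for each pair.
\end{itemize}
Each pair of vertices carries at most $2k$ edges.

\begin{proposition}\label{prop:last}
If $L$ is large and $L^{-4}s(D)\le w^2\le2m\,s(D)/L$, then this family is independent for general weights.
\end{proposition}

\begin{proof}
Let $e_0$ be the largest power of $r$ with $s(e_0)\le w$. Then $e_0=D^{1/2+o(1)}$. The activations of degree $e_0$ can be chosen to be powers of linear forms that span $S_{e_0}$, and then the next pre-activations are arbitrary elements of $S_{e_0}$. Continuing with identity matrices, we may take the $g_j$ to be $(e/e_0)$-th powers of arbitrary forms of degree $e_0$. With $\theta=1/(r^2R)$, it therefore suffices to prove independence for
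\[
g_j=Y_j\lambda_j^{\theta e},\qquad Y_j=y_j^{e/e_0},
\]
where $y_j\in S_{(1-\theta)e_0}$ and $\lambda_j\in S_1$ are general.

Fix a negative power $\kappa$ of $r$ with $\kappa\le\eta/4$. The possible specializations of $g_j$ include $\ell^e$ and $x_0^{(1-\kappa)e}\ell^{\kappa e}$ for every linear form $\ell$. For large $L$, Lemma~\ref{lem:sparse} applies with $a=\lfloor\eta e\rfloor$. Since $q\ge R/3$ and $k=o(R)$, it shows that the $M$ spaces $\ell_\zeta^{D-e}S_e$ are independent together with either of the following:
\begin{enumerate}
\item[(a)] the space $x_0^{(1-\kappa)D}S_{\kappa D}$;
\item[(b)] any sum of at most $2k+2$ spaces $x^\gamma S_n$ with $n\le2e$.
\end{enumerate}

\emph{Vertex spaces.} Specialize the heavy $g_j$ to the forms $\ell_\zeta^e$, and the light ones to $x_0^{(1-\kappa)e}\ell_j^{\kappa e}$ with general $\ell_j$. As $w\le s(\kappa D)$, the vertex spaces are independent by (a).

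\emph{Two light vertices $j,j'$.} We claim that the edges on $\{j,j'\}$ are independent modulo all other members. Apply Lemma~\ref{lem:copies} as in the proof of Theorem~\ref{thm:uniform}, with $u=v=10kw$ copies of $(y_j,\lambda_j)$ and of $(y_{j'},\lambda_{j'})$. Let $H_0$ be the sum of the heavy vertex spaces. Then
\[
\dim(H+H_0)/H_0\le w+kw^2+2u(2kw+1)<uv .
\]
Specialize the heavy vertices and the copies as in the previous paragraph. The edges between the two sets of copies become $x_0^{(1-\kappa)D}$ times the products in Proposition~\ref{prop:bipartite}, in degree $\kappa D$ and with the $k$ exponents $\kappa eb=D^{1-o(1)}$. That proposition applies, because
\[
(k+1)uv=O(k^3D^\nu/L)=o(D^\nu)\qquad\text{and}\qquad u^{1/\nu}=D^{1/2+o(1)}.
\]
By (a), these edges and the heavy vertex spaces are independent. They remain so for general parameters, and the claim follows.

\emph{A heavy vertex $j$ and any other vertex $j'$.} If $j'$ is light, delete all edges with two light ends. If $j'$ is heavy, delete all edges with at least one light end. We claim that the edges on $\{j,j'\}$ are independent modulo the other remaining members. At most $2kMw$ edges remain. At most $2kw$ of them meet $j$, and at most $2kM$ meet $j'$.

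This time we keep $y_j$ and $y_{j'}$ fixed. We apply Lemma~\ref{lem:copies} with $u=10kM$ copies of $\lambda_j$ and $v=10kw$ copies of $\lambda_{j'}$. The vertex spaces of all copies of $j$ lie in the single space
\[
Y_j^{R-1}S_{e'},\qquad e'=e+\theta(D-e)\le5e/4 .
\]
Let $H_0$ be the sum of this space, of $Y_{j'}^{R-1}S_{e'}$ if $j'$ is heavy, and of the vertex spaces of the other heavy vertices. Then
\[
\dim(H+H_0)/H_0\le w+2kMw+2kwu+(2kM+1)v<uv .
\]

It remains to find one specialization at which the summands of $H_0$ and the edges between the two sets of copies are independent. Let $y_j$ be a power of $x_0$, let $y_{j'}$ be a power of $x_1$, and let the other heavy vertices carry distinct forms $\ell_\zeta^e$. Consider the $uv$ copies of an edge $g_j^{R-b}g_{j'}^b$, where now $b$ or $R-b$ is a power of $r$. They lie in
\[
X_b=x_0^{(1-\theta)e(R-b)}x_1^{(1-\theta)eb}S_{\theta D}.
\]
They are independent by Proposition~\ref{prop:bipartite}, in degree $\theta D$ and with the single exponent $\theta e\min\{b,R-b\}$. Indeed, $uv=D^{\nu/2+o(1)}$ and $\theta e=D^{1-o(1)}$.

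The heights in $X_b$ lie between $(1-\theta)eb$ and $(1-\theta)eb+e/4$. So different spaces $X_b$ have no monomial in common. Since $j$ is heavy, $b\ge2$, and these heights exceed $5e/4$. Thus $X_b$ shares no monomial with $Y_j^{R-1}S_{e'}$. If $j'$ is heavy, the same holds for $Y_{j'}^{R-1}S_{e'}$ by symmetry, and these two spaces share no monomial because $2e'<D$. Now (b) gives the required independence, and the claim follows.

Finally, consider a relation in the whole family. The two claims show in turn that it involves no edge with two light ends, no edge with one light end, and no edge with two heavy ends. As the vertex spaces are independent, the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, first case]
By Theorem~\ref{thm:uniform}, we may assume that $w^2\ge L^{-4}s(D)$. Choose $\eta$ with $(1-2\eta)^\nu\ge1-\eps$, and put $L'=L-k$ and $m'=mM$. For large $L$, we have $L^{3/2}\le m'=L^{O(1)}$ and $m'<w$. Since $R^\nu s(e)\ge s(D)$, we also have $m's(e)\ge(1-\eps)N$. Hence $w^2\le(1-\eps)\,2m's(e)/L'$, and Proposition~\ref{prop:many} gives
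\[
\dim\V(L',w,m')\ge P(L',w,m').
\]

Choose $W_1,\dots,W_{L'}$ general. Let $\T\subseteq S_e^w$ be the image of the differential of the map from these matrices to $(g_1,\dots,g_w)$. By the last inequality, $\T$ contains a subspace $\T'$ of dimension $P(L',w,m')$ that projects injectively to the first $m'$ coordinates. Let $W_{L'+1},\dots,W_{L-1}$ be identity matrices. Let $W_L$ have the columns $\ba_j$ for $j\le m'$ and $\tau\ba_j$ for $j>m'$, where $\tau\ne0$. The image of the differential of the whole network contains:
\begin{enumerate}
\item the vectors $\sum_{j\le m'}g_j^{R-1}\xi_j\otimes\ba_j+\tau\sum_{j>m'}g_j^{R-1}\xi_j\otimes\ba_j$, for $\xi$ in a basis of $\T'$;
\item the vectors $g_j^{R-1}g_{j'}\otimes\ba_j$, for $j>m'$ and all $j'$, obtained by varying row $j$ of $W_{L'}$;
\item the vectors $g_j^{R-b}g_{j'}^b\otimes\ba_j$, for $j\ne j'$ and $b\in\{r,\dots,R/r\}$, where $b=R/2$ is taken once for each pair if $\delta=1$;
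\item the vectors $g_j^R\otimes\ba$, for all $j$ and for $\ba$ in a basis of a complement of $\ba_j$.
\end{enumerate}
Their number is
\[
P(L',w,m')+(w-m')w+(k-1)w(w-1)-\delta\binom w2+w(m-1)\ \ge\ P(L,w,m).
\]
It suffices to show that they are independent at $\tau=0$, for general $\ba_j$.

Consider the spaces $g_j^{R-1}S_e\otimes\ba_j+g_j^R\otimes\C^m$ for $j\le m'$, together with the spaces $f\otimes\C^m$, where $f$ runs through the distinct forms in (2) and (3). Suppose first that each coordinate vector occurs $M$ times among $\ba_1,\dots,\ba_{m'}$. In each coordinate we then obtain a subfamily of the family in Proposition~\ref{prop:last}, with the corresponding $M$ vertices as the heavy ones. So these spaces are independent, and they remain so for general $\ba_j$.

At $\tau=0$, the vectors (1) are therefore independent elements of $\bigoplus_{j\le m'}g_j^{R-1}S_e\otimes\ba_j$. For $j\le m'$, the vectors (4) lie in a complement of this sum within the first $m'$ spaces. All other vectors lie in the spaces $f\otimes\C^m$, and those with the same $f$ have independent second factors. This proves the required independence.
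\end{proof}

\section{Filling Architectures}\label{sec:filling}

In this section the hidden widths may vary. What matters is the number of weights in the second half of the network,
\[
\Sigma(\bd)=\sum_{L/2\le i<L}d_id_{i+1}.
\]

\begin{theorem}\label{thm:filling}
Fix $d_0\ge2$, $r\ge2$, $m\ge1$, $C\ge1$ and $\eps>0$. Let $L$ be sufficiently large, and suppose that any two hidden widths of $\bd$ differ by a factor of at most $C$. Then
\[
\big|\dim\V_{\bd,r}-\min\{\Sigma(\bd),N\}\big|\le\eps N .
\]
If $\Sigma(\bd)\ge(1+\eps)N$, then the architecture is filling.
\end{theorem}

For constant width, $\Sigma(\bd)\sim Lw^2/2$. So this contains the second case of Theorem~\ref{thm:main}.

\begin{proof}
Let $w$ be the smallest hidden width. If $w>\lceil2\sqrt{N/L}\rceil$, we shrink all hidden widths to this value. The new architecture has $\Sigma\sim2N$, and it suffices to show that it is filling. Hence we may assume that $w=O(\sqrt{N/L})$.

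Let $l=\lceil L/2\rceil$. The output is determined by the pre-activations of layer $l$ and the later matrices. Since $r^{l-1}\le\sqrt D$,
\begin{equation}\label{eq:half}
\dim\V_{\bd,r}\le d_l\,s(r^{l-1})+\Sigma(\bd)=\Sigma(\bd)+O(N/\sqrt L).
\end{equation}
For the lower bound we may assume that $\Sigma(\bd)\ge\eps N$, so that $w$ is of order $\sqrt{N/L}$.

\emph{Step 1. Three operations.} Call a form \emph{available} at layer $i$ if it is a linear combination of the activations of that layer. At layer $0$, the linear forms are available. By polarization, $2^r$ neurons make a product of $r$ available forms available at the next layer.

(i) Any monomial $x^\alpha$ of degree $r^i$ can be made available at layer $i$ with $O(1)$ neurons per layer. To see this, let $\mathcal N_j$ be the set of monomials of degree $r^j$ whose exponents differ from $r^{j-i}\alpha$ by at most $2$ in each coordinate. It has at most $5^{\nu+1}$ elements. Given $x^\gamma\in\mathcal N_j$, list its variables in order, with multiplicity, and deal them cyclically into $r$ monomials. Their exponents differ from $\gamma/r$ by less than $1$ in each coordinate, so they lie in $\mathcal N_{j-1}$. Thus the sets $\mathcal N_j$ can be made available one after the other.

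(ii) Let $f$ be available at layer $i$, and let $B$ be a monomial of degree $D-r^i$. Then $Bf$ can be made available at layer $L-1$ with $O(L)$ neurons per layer. Indeed, factor $B$ into $r-1$ monomials of each of the degrees $r^i,\dots,r^{L-2}$, compute these by (i), and multiply them into $f$ layer by layer.

(iii) Let $\mu$ and $f$ be available at layer $i-1$, and let $\mu^r$ be available at layer $i$. Then a single further neuron makes
\[
\frac{(\mu+\tau f)^r-\mu^r}{r\tau}=\mu^{r-1}f+O(\tau)
\]
available at layer $i$. This expression is a polynomial in $\mu$, $f$ and $\tau$.

\emph{Step 2. A subset of the neurovariety.} Put $K=L^3$ and $n_i=\lfloor(1-L^{-1/2})d_i/K\rfloor$. We use the layers with $L/2+\sqrt L\le i\le L-\sqrt L$. For each of them, choose a coordinate vector $\be_i\in\C^m$, monomials $\mu_{i,u}$ and $A_{i,v}$ of degree $r^{i-1}$, and monomials $B_{i,v}$ of degree $D-r^i$. Here $0\le u<K$ and $1\le v\le n_i$. Given scalars $c=(c_{i,u,v}^{u',v'})$, define recursively
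\[
f_{i,u,v}=\mu_{i,u}^{r-1}\Big(A_{i,v}+\sum_{u',v'}c_{i,u,v}^{u',v'}f_{i-1,u',v'}\Big),\qquad
\Phi(c)=\sum_{i,v}\Big(B_{i,v}\sum_uf_{i,u,v}\Big)\otimes\be_i ,
\]
where the inner sum in the first formula is empty for the first layer used.

We claim that $\Phi(c)\in\V_{\bd,r}$. Compute the monomials $\mu_{i,u}$, $\mu_{i,u}^r$ and $A_{i,v}$ by (i). Compute each $f_{i,u,v}$ by (iii), with the same $\tau$ throughout, and multiply by the $B_{i,v}$ using (ii). Operation (iii) takes $Kn_i$ neurons in layer $i$. Everything else takes $O(LK+L^2w/K)=O(w/L)$ neurons per layer. So the network fits into $\bd$, and its output tends to $\Phi(c)$ as $\tau\to0$.

The partial derivatives of $\Phi$ at $c=0$ are the monomial vectors
\begin{equation}\label{eq:monomials}
B_{i+1,v'}\;\mu_{i+1,u'}^{r-1}\,\mu_{i,u}^{r-1}\,A_{i,v}\otimes\be_{i+1}.
\end{equation}
Hence $\dim\V_{\bd,r}$ is at least the number of distinct vectors \eqref{eq:monomials}.

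\emph{Step 3. Boxes.} Dehomogenize by setting $x_0=1$, and put $T=\lceil w^{1/\nu}\rceil$ and $h_i=\lfloor n_i/((r-1)T^{\nu-1})\rfloor$. Let $\mu_{i,u}=x_1^u$ for even $i$ and $\mu_{i,u}=x_1^{Ku}$ for odd $i$. Let the $A_{i,v}$ include all monomials
\[
x_1^{a+(r-1)K^2a'}x_2^{\gamma_2}\cdots x_\nu^{\gamma_\nu},\qquad0\le a<r-1,\quad0\le a'<h_i,\quad0\le\gamma_2,\dots,\gamma_\nu<T .
\]
All these monomials have degree $O(KT)=D^{1/2}L^{O(1)}$. This is less than $r^{i-1}$, so they can be homogenized to the required degree. The exponents of the products $\mu_{i+1,u'}^{r-1}\mu_{i,u}^{r-1}A_{i,v}$ cover the box
\[
[0,(r-1)K^2h_i)\times[0,T)^{\nu-1}.
\]
This box has $(1-o(1))K^2n_i$ lattice points and diameter $O(KT)=o(D)$. By choosing the $B_{i+1,v'}$, we can make \eqref{eq:monomials} cover any $n_{i+1}$ translates of it whose lowest corners lie in $\N^\nu$ and have coordinate sum at most $D-r^{i+1}=(1-o(1))D$. The total size of these translates is $(1-o(1))d_id_{i+1}$. The same construction works with any variable in the role of $x_0$, provided that layers $i$ and $i+1$ use the same choice.

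\emph{Step 4. Covering.} Cover the monomial basis of $S_D\otimes\C^m$ by $m(\nu+1)$ regions, according to the output coordinate and to a variable with the largest exponent. Dehomogenize each region with respect to that variable. It becomes the set of lattice points in the $D$-th dilate of a fixed convex polytope. It has $(1+o(1))s(D)/(\nu+1)$ points, whose coordinate sums are at most $\nu D/(\nu+1)$.

Cut each region into columns with cross-section $T^{\nu-1}$, and cover each column by boxes placed end to end. The boxes of one region are disjoint and lie within distance $o(D)$ of it. Hence their corners are admissible, and only $o(N)$ basis vectors are covered by boxes of two different regions.

We treat the regions one after the other and use up the layers in increasing order, assigning a run of consecutive layers to each region. Each change of region wastes the boxes of at most two pairs of layers. Together with the layers excluded in Step 2, the loss is $O(\sqrt L\,w^2)=o(N)$. Therefore, either all $N$ basis vectors get covered, or the boxes run out after at least $\Sigma(\bd)-o(N)$ distinct basis vectors have been covered. This proves the lower bound. If $\Sigma(\bd)\ge(1+\eps)N$, the second alternative is impossible, and the architecture is filling.
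\end{proof}

\begin{remark}
By \cite[Proposition 5]{KTB}, doubling the hidden widths of a filling architecture makes the real parametrization surjective. So for large $L$, every real map in the ambient space is computed exactly by a real network of width at most $(2+\eps)\sqrt{2N/L}$.
\end{remark}

A filling architecture is \emph{minimal} if it stops being filling when any hidden width is decreased. Kileel, Trager and Bruna conjectured that minimal filling architectures are unimodal. Dao and Rodriguez \cite{DR} found counterexamples, including one with several valleys. In large depth, the conjecture fails in a much stronger sense.

\begin{corollary}\label{cor:peaks}
Fix $d_0\ge2$, $r\ge2$, $m\ge1$ and $\eps>0$. For every sufficiently large $L$, there is a minimal filling architecture of depth $L$ whose sequence of widths has at least $(1/4-\eps)L$ strict local maxima.
\end{corollary}

\begin{proof}
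Let $\eta=\eps/4$ and $w=\lceil(1+\eta)\sqrt{N/L}\rceil$. Let the hidden widths of $\bd$ be $d_i=2w$ for even $i$ and $d_i=w$ for odd $i$. Then $\Sigma(\bd)\sim Lw^2\sim(1+\eta)^2N$, so $\bd$ is filling by Theorem~\ref{thm:filling}. Decrease its hidden widths until a minimal filling architecture $\bd'$ is reached. The bound \eqref{eq:half} also holds for $\bd'$, so $\Sigma(\bd')\ge(1-o(1))N$. It follows that $\Sigma(\bd)-\Sigma(\bd')\le3\eta Lw^2$.

Each even $i\in[L/2,L-2]$ with $d'_i\le w$ lowers the term $d_id_{i+1}$ by at least $w^2$. So there are at most $3\eta L$ such indices. Every other even $i$ in this range satisfies $d'_i>w\ge d'_{i\pm1}$.
\end{proof}

\section{Conclusion}

Deep polynomial networks of constant width behave as the Alexander--Hirschowitz Theorem suggests. Their first layers carry redundant parameters, because they compute forms of small degree. A single output with quadratic activation adds an orthogonal symmetry. Apart from rescaling, we have shown that there is no further loss of dimension until the ambient space is almost full, and that a slightly wider network fills it.

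Our results are asymptotic and leave several questions open. For widths within a factor $1\pm\eps$ of the threshold, we determine the dimension only up to $o(N)$. Is it equal to $\min\{P,N\}$ there as well, for large $L$? Does the exact formula extend to the architectures of Theorem~\ref{thm:filling}? Our constants depend on the input dimension, and the proofs do not cover the case where $d_0$ grows quickly with the depth. Finally, it would be interesting to know whether finite identifiability in Corollary~\ref{cor:ident} can be strengthened to global identifiability when the inequality is strict.

\end{document}
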